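\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{url}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ur}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hull}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title[Infinite-dimensional oscillation stability]{Infinite-dimensional oscillation stability for $\ell_\infty$ and the Urysohn sphere}
\author{Claude}
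\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend oscillation stability for the Banach space $\ell_\infty$ and for the Urysohn sphere from points to tuples of arbitrary infinite length, and in particular to isometric self-embeddings. Every tuple has a type, which cannot be avoided by passing to a subcopy. Near any totally bounded set of types, every Borel, uniformly continuous colouring is almost determined by the type on a suitable subcopy. In both spaces, we characterize the sets of types for which this holds. We also prove oscillation stability of real and complex $\ell_\infty$ for maps that are only weak-* Baire measurable, and we describe explicitly the compact big Ramsey degrees of the Urysohn sphere.
\end{abstract}

\maketitle

\section{Introduction}

For a map $f$ with values in a metric space, write $\osc(f)$ for the diameter of its range. A map defined on the unit sphere $S_X$ of a Banach space $X$ \textit{stabilizes} if its oscillation can be made arbitrarily small by restricting it to the unit sphere of a linear isometric copy of $X$. Uniformly continuous maps into compact metric spaces always stabilize when $X=c_0$, by Gowers \cite{Gowers}, but not when $X=\ell_p$ with $1\le p<\infty$, by Odell--Schlumprecht \cite{OS}. The analogue of Gowers' theorem for the Urysohn sphere $\Ur$ is due to Nguyen Van Th\'e--Sauer \cite{NVTS}. Bice, de Rancourt, Hubi\v{c}ka and Kone\v{c}n\'y \cite{BRHK} derived from the Carlson--Simpson theorem both this analogue and the following result on real $\ell_\infty$.

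\begin{thm}[Bice--de Rancourt--Hubi\v{c}ka--Kone\v{c}n\'y 2025]\label{thm:old}
If $K$ is a compact metric space and $f\colon S_{\ell_\infty}\to K$ is uniformly continuous and weak-* Borel, then $f$ stabilizes.
\end{thm}

\noindent In \cite{Eurocomb}, the same authors announced extensions to finite tuples: both spaces have \textit{compact big Ramsey degrees}, and those of $\ell_\infty$ are spaces of chains of convex sets, called \textit{pumpkins}. The first aim of this paper is to treat infinite tuples. This is the step that leads from Ramsey's theorem to the Galvin--Prikry theorem \cite{GP}; for binary free amalgamation classes of discrete structures, it was studied by Dobrinen--Zucker \cite{DZ}.

\smallskip

From now on, $X$ is either $\ell_\infty$, over $\K=\mathbb R$ or $\mathbb C$, or $\Ur$; in the second case we put $S_X=\Ur$. Let $\Emb(X)$ be the monoid of isometric embeddings $X\to X$, required to be linear when $X=\ell_\infty$. A \textit{tuple} is a map $a\colon I\to S_X$, where $I$ is any nonempty set. We denote supremum distances by $d_\infty$ and Hausdorff distances by $d_H$.

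Fix $D\subseteq (S_X)^I$ such that $U\circ D\subseteq D$ for all $U\in\Emb(X)$. The main examples are $(S_X)^I$ itself and the set $\Emb(A,X)$ of embeddings into $X$ of a subspace $A\subseteq X$; here $I=S_A$ if $X=\ell_\infty$, and $I=A$ if $X=\Ur$. A \textit{colouring} is a map $f$ from $D$ to a compact metric space which is uniformly continuous for $d_\infty$ and Borel for the product topology, where $S_{\ell_\infty}$ carries the weak-* topology. A \textit{modulus} of $f$ is a continuous nondecreasing function $\omega$ with $\omega(0)=0$ and $d(f(a),f(b))\le\omega(d_\infty(a,b))$ for all $a,b$.

\smallskip

Colourings of tuples need not stabilize. To describe the obstruction, we define functions $\xi_n$ on $S_X$, a set $\Sigma_I$ of functions on $I$ (with the metric $d_\infty$), an element $s*g\in\Sigma_I$ for $s\in[0,1]$ and $g\in\Sigma_I$, and the \textit{hull} $\hull F$ of a nonempty set $F\subseteq\Sigma_I$.
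\begin{itemize}
\item If $X=\ell_\infty$, let $\xi_n(x)=x(n)$, let $\Sigma_I$ be the set of maps from $I$ to the unit ball of $\K$, let $s*g=sg$, and let $\hull F$ be the closed absolutely convex hull of $F$.
\item If $X=\Ur$, fix a dense sequence $(y_n)$ in $\Ur$. Let $\xi_n(x)=d(x,y_n)$, $\Sigma_I=[0,1]^I$ and $s*g=\min(1,g+1-s)$. Let $\hull F=H(m_F,M_F)$, where
\begin{gather*}
m_F(i,j)=\sup_{g\in F}|g(i)-g(j)|,\qquad M_F(i,j)=\min\Big(1,\inf_{g\in F}(g(i)+g(j))\Big),\\
H(m,M)=\{g\in\Sigma_I\mid |g(i)-g(j)|\le m(i,j),\ g(i)+g(j)\ge M(i,j)\text{ for all }i,j\}.
\end{gather*}
\end{itemize}

\begin{defin}
For a tuple $a$, $n\in\N$ and $s\in[0,1]$, let
$$H_{n+s}(a)=\hull{\xi_0\circ a,\ \ldots,\ \xi_{n-1}\circ a,\ s*(\xi_n\circ a)}.$$
The \textit{type} of $a$ is the chain $\tp(a)=\{H_t(a)\mid t\ge0\}$. For tuples with the same index set, let $\rho(a,b)=d_H(\tp(a),\tp(b))$, the distance between hulls being itself $d_H$.
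\end{defin}

\noindent For finite tuples in real $\ell_\infty$, the closure of the type is the pumpkin of \cite{Eurocomb}. The functions $m$ and $M$ come from \cite[Section 4]{BRHK}, and their evolution plays the role of the age changes of the discrete theory \cite{Exact}. Our first result implies that every type can be found, approximately, in every copy of $X$.

\begin{thm}\label{thm:pers}
For all $U\in\Emb(X)$ and $\eps>0$, there is $V\in\Emb(X)$ such that every tuple $a$ satisfies $\rho(V\circ a,a)\le\eps$ and $\rho(U\circ V\circ a,a)\le\eps$.
\end{thm}

\begin{defin}\label{def:Ramsey}
For $E\subseteq D$, let $[E]_\delta=\{a\in D\mid\rho(a,E)\le\delta\}$. Say that $E$ is \textit{Ramsey} if for every colouring $f$, every modulus $\omega$ of $f$ and every $\eps>0$, there are $\delta>0$ and $U\in\Emb(X)$ such that
\begin{equation}\label{eq:canon}
d(f(a),f(b))\le\omega(\rho(a,b))+\eps
\end{equation}
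for all $a,b\in (U\circ D)\cap[E]_\delta$.
\end{defin}

\noindent Thus, near a Ramsey set, the type is the only obstruction to stabilization. Our main theorem determines all Ramsey sets. For a tuple $a$ in $S_{\ell_\infty}$, put $\|a\|_n=\sup_{i\in I}\max_{k<n}|a(i)(k)|$, with $\|a\|_0=0$; this is the radius of $H_n(a)$.

\begin{thm}\label{thm:main}
Let $I$ be any nonempty set, let $D$ be as above, and let $E\subseteq D$.
\begin{enumerate}[(1)]
\item If $E$ is totally bounded for $\rho$, then $E$ is Ramsey.
\item If $X=\Ur$, then $E$ is Ramsey iff it is totally bounded for $\rho$.
\item If $X=\ell_\infty$, then $E$ is Ramsey iff the following holds:
\begin{itemize}
\item[$(\star)$] for every $\gamma>0$ there is $\delta>0$ such that, for every $n$, finitely many closed balls of radius $\gamma$ of $(D,\rho)$ cover $\{a\in[E]_\delta\mid\|a\|_n\ge\gamma\}$.
\end{itemize}
\end{enumerate}
\end{thm}

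\noindent When $I$ is a singleton, $\rho$ vanishes, and (1) gives Theorem \ref{thm:old} and the theorem of Nguyen Van Th\'e--Sauer. When $I$ is finite, all of $(S_X)^I$ is totally bounded for $\rho$; this is the setting of \cite{Eurocomb}. For embeddings we obtain the following.

\begin{cor}\label{cor:emb}
\begin{enumerate}[(1)]
\item For every colouring $f$ of $\Emb(X)$ and every $\eps>0$, there are $\delta>0$ and $U\in\Emb(X)$ with $\rho(U,\id)\le\delta$ such that $f$ has oscillation at most $\eps$ on $\{U\circ V\mid V\in\Emb(X),\ \rho(V,\id)\le\delta\}$.
\item The whole of $D=\Emb(A,X)$ is Ramsey iff $A$ is finite-dimensional (for $X=\ell_\infty$) or totally bounded (for $X=\Ur$).
\end{enumerate}
\end{cor}

Our second aim concerns definability. It is observed in \cite{BRHK} that Theorem \ref{thm:old} holds for Souslin-measurable maps, and proved there that it fails for arbitrary maps. We show that the property of Baire is enough, although the unit sphere of a copy of $\ell_\infty$ may well be weak-* meagre.

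\begin{thm}\label{thm:Baire}
Let $A\ne\{0\}$ be a finite-dimensional normed space and $D=\Emb(A,\ell_\infty)$. Let $f$ be a weak-* Baire measurable map from $D$ to a compact metric space, with modulus $\omega$. For every $\eps>0$, there is $U\in\Emb(\ell_\infty)$ such that \eqref{eq:canon} holds for all $a,b\in U\circ D$. In particular, Theorem \ref{thm:old} holds for weak-* Baire measurable maps, over $\mathbb R$ and over $\mathbb C$.
\end{thm}

Finally, we compute the big Ramsey degrees of $\Ur$. Identify $k\ge1$ with $\{0,\ldots,k-1\}$. Let $P_k$ be the set of pairs $(m,M)$ of symmetric maps $k^2\to[0,1]$ such that $m$ is a pseudometric and, for all $i,j,l<k$,
\begin{gather*}
m(i,j)\le M(i,j)\le M(i,l)+m(l,j),\\
M(i,i)+M(j,j)\le 2M(i,j),\qquad 2m(i,j)+\min(M(i,i),M(j,j))\le2.
\end{gather*}
Put $(m,M)\preceq(m',M')$ if $m\le m'$ and $M\ge M'$, and let the distance between these pairs be $\frac12\max(d_\infty(m,m'),d_\infty(M,M'))$. Let $\mathcal C_k$ be the set of maximal chains of $P_k$, with the metric $d_H$. For $a\in\Ur^k$, let $\chi(a)$ be the closure of $\{(m_H,M_H)\mid H\in\tp(a)\}$.

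\begin{thm}\label{thm:BRD}
The space $\mathcal C_k$ is compact, and $\chi$ is a $1$-Lipschitz map $\Ur^k\to\mathcal C_k$. Moreover, for every $T\in\Emb(\Ur)$:
\begin{enumerate}[(1)]
\item $\chi(T\circ\Ur^k)$ is dense in $\mathcal C_k$;
\item for every $1$-Lipschitz map $f$ from $\Ur^k$ to a compact metric space $K$ and every $\eps>0$, there are $U\in\Emb(\Ur)$ and a $1$-Lipschitz $g\colon\mathcal C_k\to K$ such that $d(f(a),g(\chi(a)))\le\eps$ for all $a\in T\circ U\circ\Ur^k$.
\end{enumerate}
\end{thm}

\noindent In the language of \cite{Eurocomb}, $\chi$ is a big Ramsey colouring and $\mathcal C_k$ is the big Ramsey degree of $\Emb(\Ur)\curvearrowright\Ur^k$. The existence of this degree is announced in \cite{Eurocomb}, where its description for $k>1$ is left open. A characterization is announced, without a statement, in the talk abstract \cite{Talk}. We know of no written account of it, and we claim no priority for Theorem \ref{thm:BRD}.

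\smallskip

Our proofs build on the slowly varying sequences of \cite{BRHK}; the use of the Carlson--Simpson theorem for big Ramsey degrees goes back to Hubi\v{c}ka \cite{Hubicka}. Section \ref{sec:CS} contains a version of that theorem for metric alphabets which need not be compact. Section \ref{sec:types} gathers the arguments common to both spaces. The proofs are completed in Section \ref{sec:linf} for $\ell_\infty$ and in Section \ref{sec:Ur} for $\Ur$.

\bigskip

\section{The Carlson--Simpson theorem for metric alphabets}\label{sec:CS}

A surjection from $\N=\{0,1,\ldots\}$ onto $\N$, or onto an integer $k$, is \textit{rigid} if its values first appear in increasing order. Let $\CS$ and $\CS_k$ be the corresponding sets of rigid surjections, with the product topology. Note that $\CS_k$ is open in $k^\N$. For $p,q\in\CS$, we have $q\in\CS\circ p$ iff every fibre of $q$ is a union of fibres of $p$. We use the following two results, from \cite{CS} and \cite{PV} respectively.

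\begin{thm}[Carlson--Simpson 1984]\label{thm:CS}
Every Borel map from $\CS$ to a finite set is constant on $\CS\circ p$ for some $p\in\CS$.
\end{thm}

\begin{thm}[Pr\"omel--Voigt 1985]\label{thm:PV}
Every Baire measurable map from $\CS_k$ to a finite set is constant on $\CS_k\circ p$ for some $p\in\CS$.
\end{thm}

In a metric space, $(Z)_r$ denotes the set of points at distance at most $r$ from some point of $Z$. Let $\Sigma$ be a bounded metric space. A \textit{word} over $\Sigma$ is an element $w\in\Sigma^\N$, and we put $w[n]=\{w(0),\ldots,w(n)\}$. Say that $w$ is \textit{$\delta$-slow} if $w(n+1)\in(w[n])_\delta$ for all $n$. Define a pseudometric on words by
$$\sigma(v,w)=d_H\big(\{v[n]\mid n\in\N\},\{w[n]\mid n\in\N\}\big).$$
Clearly $\sigma\le d_\infty$. For $p\in\CS$, we have $\sigma(w\circ p,w)=0$, and $w\circ p$ is $\delta$-slow iff $w$ is.

Given $N\colon\N\to\N$, let $q_N\in\CS$ be the concatenation of blocks numbered $0,1,\ldots$, where block $n$ consists of $N(n)+1$ repetitions of $(0,1,\ldots,n)$.

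\begin{lem}\label{lem:greedy}
Let $v,w$ be words and $r>\sigma(v,w)$. Suppose that $v$ is $\delta$-slow and that $v[n]\subseteq(w[N(n)])_r$ for all $n$. Then $d_\infty(v\circ q_N,w\circ p)\le r+\delta$ for some $p\in\CS$.
\end{lem}

\begin{proof}
Let $u=v\circ q_N$. Since $d_H(v[0],w[l])<r$ for some $l$, we have $d(v(0),w(0))<r$. Put $p(0)=0$. Suppose that $p(0),\ldots,p(j-1)$ are defined and have maximum $k$. If $d(u(j),w(k+1))\le r$, put $p(j)=k+1$. Otherwise, choose $p(j)\le k$ minimizing $d(u(j),w(p(j)))$.

Let $k_n$ be the maximum reached at the end of block $n$. We claim that $v[n]\subseteq(w[k_n])_r$. Choose $l$ with $d_H(v[n],w[l])<r$. If a repetition in block $n$ begins with a maximum $k<l$, then $w(k+1)$ is within $r$ of one of its letters, so the maximum increases during this repetition. Hence $k_n\ge\min(l,N(n))$, and the claim follows.

By slowness, all letters of $u$ in block $n+1$ lie in $(w[k_n])_{r+\delta}$. Those in block $0$ are equal to $v(0)$. This gives the estimate. Finally, every letter of $w$ is within $r$ of a letter of $v$, and the latter occurs infinitely often in $u$. So $p$ is unbounded, and therefore $p\in\CS$.
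\end{proof}

The point of the first part of the next lemma is that $q$ does not depend on $v$, even if $\Sigma$ is not compact.

\begin{lem}\label{lem:round}
Let $\delta>0$.
\begin{enumerate}[(1)]
\item For every finite set $F$ of words, there is $q\in\CS$ such that $v\circ q\in(w\circ\CS)_{4\delta}$, for the metric $d_\infty$, whenever $w\in F$, $v$ is $\delta$-slow and $\sigma(v,w)<\delta$.
\item If $v$ is $\delta$-slow and $w$ is any word, then $d_\infty(v\circ q,w\circ p)\le\sigma(v,w)+2\delta$ for some $p,q\in\CS$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $w\in F$, let $Z_w$ be a maximal set of letters of $w$ at mutual distances at least $2\delta$. Choose $N(n)$ so that, for each $w\in F$, the set $w[N(n)]$ contains either all of $Z_w$ or at least $n+2$ of its points. Given $v,w$ as in the statement and $n\in\N$, choose $l$ with $d_H(v[n],w[l])<\delta$. Then $w[l]$ is covered by $n+1$ open balls of radius $\delta$, so it contains at most $n+1$ points of $Z_w$. Thus either $l\le N(n)$ or $Z_w\subseteq w[N(n)]$. In both cases $v[n]\subseteq(w[N(n)])_{3\delta}$. Take $q=q_N$ and apply Lemma \ref{lem:greedy} with $r=3\delta$.

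(2) Apply Lemma \ref{lem:greedy} with $r=\sigma(v,w)+\delta$; a suitable $N$ exists by the definition of $\sigma$.
\end{proof}

Let $W$ be a set of words with $W\circ\CS\subseteq W$. For $w\in W$, let $B_\delta(w)$ be the set of $\delta$-slow words $v\in W$ with $\sigma(v,w)<\delta$. Observe that $B_\delta(w)\circ\CS\subseteq B_\delta(w)$.

\begin{prop}\label{prop:words}
Let $f$ be a map with modulus $\omega$ from $W$ to a compact metric space $K$, such that $p\mapsto f(w\circ p)$ is Borel on $\CS$ for each $w\in W$. Let $F\subseteq W$ be finite, $\delta>0$ and $p_0\in\CS$. Then there is $p\in\CS\circ p_0$ such that, for each $w\in F$, the oscillation of $f$ on $B_\delta(w)\circ p$ is at most $\delta+2\omega(4\delta)$.
\end{prop}

\begin{proof}
Partition $K$ into finitely many Borel sets of diameter at most $\delta$. Colour $r\in\CS$ by the list of the pieces containing $f(w\circ r\circ p_0)$, for $w\in F$. Theorem \ref{thm:CS} gives $p_1\in\CS\circ p_0$ such that $f$ has oscillation at most $\delta$ on each $w\circ\CS\circ p_1$. Let $p=q\circ p_1$, with $q$ given by Lemma \ref{lem:round}(1). Then $B_\delta(w)\circ p\subseteq(w\circ\CS\circ p_1)_{4\delta}$, and the result follows.
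\end{proof}

\bigskip

\section{Types and codes}\label{sec:types}

The main goal of this section is to deduce Theorem \ref{thm:main}(1) from Theorem \ref{thm:pers}. We begin with some facts on hulls.

A map $g\colon I\to[0,1]$ is \textit{Kat\v{e}tov} for a pseudometric $d\le1$ on $I$ if $|g(i)-g(j)|\le d(i,j)\le g(i)+g(j)$ for all $i,j$; see \cite{Katetov}. If $F$ consists of such maps, then $m_F\le d\le M_F$, so $\hull F$ also consists of such maps. We use the following standard properties of $\Ur$. It is complete and separable, and contains a copy of every separable metric space of diameter at most $1$. Isometries between its finite subsets extend to onto isometries. Every Kat\v{e}tov map on a finite subset of $\Ur$ is given by the distance to a point of $\Ur$.

\smallskip

Let $m$ be a pseudometric on $I$, and let $M\colon I^2\to[0,1]$ be symmetric with $M(i,j)\le M(i,l)+m(l,j)$ for all $i,j,l$. Every pair $(m_F,M_F)$ is of this kind. Let $\emptyset\ne J\subseteq I$, and let $g\colon J\to[0,\infty)$ satisfy $g(j)+g(j')\ge M(j,j')$ for all $j,j'\in J$. Then
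\begin{equation}\label{eq:ext}
\hat g(i)=\min\Big(1,\inf_{j\in J}(g(j)+m(j,i))\Big)
\end{equation}
defines an element of $H(m,M)$, since $g(j)+m(j,i)+g(j')+m(j',i')\ge M(i,i')$. If moreover $g\le1$ and $g$ is $1$-Lipschitz for $m$, then $\hat g$ extends $g$.

\begin{lem}\label{lem:hull}
The hull is a closure operator. If $F,G\subseteq\Sigma_I$ are finite and nonempty, then:
\begin{enumerate}[(1)]
\item $\hull F$ is compact;
\item $\hull F\circ a=\hull{F\circ a}$ for every map $a$ from a nonempty set to $I$;
\item $d_H(\hull F,\hull G)\le d_H(F,G)$;
\item for $X=\Ur$, $d_H(\hull F,\hull G)=\frac12\max(d_\infty(m_F,m_G),d_\infty(M_F,M_G))$.
\end{enumerate}
\end{lem}

\begin{proof}
All this is clear for $\ell_\infty$, so let $X=\Ur$. The sets $F\subseteq\hull F$ have the same pair $(m,M)$, which gives the first assertion. Since $m_F$ is totally bounded, (1) follows from the Arzel\`a--Ascoli theorem. In (2), the inclusion $\subseteq$ is clear. Conversely, an element of $\hull{F\circ a}$ is of the form $g\circ a$ with $g$ defined on the range of $a$, and \eqref{eq:ext} extends $g$ to an element of $\hull F$.

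Let $r$ be the right-hand side of (4). The definitions give $r\le d_H(F,G)$ and $r\le d_H(\hull F,\hull G)$. Given $g\in\hull F$, apply \eqref{eq:ext} to $g+r$ and $(m_G,M_G)$, with $J=I$. The resulting element of $\hull G$ is at most $g+r$. It is at least $g-r$, because $m_G\ge m_F-2r$. By symmetry, $d_H(\hull F,\hull G)\le r$. This proves (3) and (4).
\end{proof}

Let $o=0*g$, which is the constant $0$ for $\ell_\infty$ and the constant $1$ for $\Ur$. It belongs to every hull, and $s*g\in\hull{s'*g}$ for $s\le s'$. So $t\mapsto H_t(a)$ is well defined, nondecreasing and $1$-Lipschitz. It starts at $\hull o$, which is $\{0\}$ for $\ell_\infty$ and the set of constants in $[1/2,1]$ for $\Ur$.

If $I$ is a singleton, then $H_t(a)$ is either a ball of $\K$ whose radius grows continuously from $0$ towards $1$, or an interval $[r,1]$ with $r$ decreasing continuously from $1/2$ towards $0$. So $\rho$ vanishes in this case.

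We view elements of $\Emb(X)$ as tuples indexed by $S_X$, and write $H_t=H_t(\id)$. By Lemma \ref{lem:hull}(2), $H_t(a)=H_t\circ a$. Since the elements of $H_t$ are $1$-Lipschitz, and since $g\mapsto g\circ a$ is $1$-Lipschitz, we get
\begin{equation}\label{eq:Lip}
\rho(a,b)\le d_\infty(a,b),\qquad \rho(V\circ a,a)\le\rho(V,\id)\quad\text{for }V\in\Emb(X).
\end{equation}

The next lemma is essentially contained in \cite[Section 4]{BRHK}. We include a short proof, based on a closed formula for the pseudometric introduced there. Let $\mathcal U=\{x\in[0,1]^\N\mid\inf x=0\}$.

\begin{lem}\label{lem:Phi}
There is a map $\Phi\colon\mathcal U\to\Ur$, $1$-Lipschitz for $d_\infty$ and continuous for the product topology, such that:
\begin{enumerate}[(1)]
\item if $|x(n)-y(n)|\le r\le x(n)+y(n)$ for all $n$, then $d(\Phi(x),\Phi(y))=r$;
\item if $x$ and $y$ agree up to and including a zero entry, then $\Phi(x)=\Phi(y)$.
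\end{enumerate}
\end{lem}

\begin{proof}
Let $m_n(x,y)=\max_{k\le n}|x(k)-y(k)|$ and $d(x,y)=\inf_n\max(m_n(x,y),x(n)+y(n))$. For $n\le n'$ we have
$$m_n(x,z)\le m_n(x,y)+m_{n'}(y,z),\qquad x(n)+z(n)\le x(n)+y(n)+m_{n'}(y,z).$$
Together with the symmetric inequalities for $n'\le n$, this gives the triangle inequality for $d$. Also, $d(x,y)\le m_n(x,y)+2x(n)$ for every $n$. Hence $d\le d_\infty\le1$, and the identity from the product topology to the topology of $d$ is continuous. So $(\mathcal U,d)$ is a separable pseudometric space, and there is a distance-preserving map $\Phi$ from it to $\Ur$. In (1) we have $r\le d(x,y)\le d_\infty(x,y)\le r$, and in (2) we have $d(x,y)=0$.
\end{proof}

For $X=\ell_\infty$, let $\Phi$ be the identity of $S_{\ell_\infty}$. A \textit{code} is a word $h$ over $\Sigma_{S_X}$ in which every $\xi_k$ occurs, and whose letters are linear functionals of norm at most $1$ (for $\ell_\infty$) or Kat\v{e}tov maps (for $\Ur$). A code defines $U_h\in\Emb(X)$ by $U_h(x)=\Phi((h(n)(x))_n)$ for $x\in S_X$. For a tuple $a$, let $h\cdot a$ be the word $(h(n)\circ a)_n$ over $\Sigma_I$. If $h$ is $\delta$-slow, then so is $h\cdot a$. For a word $w$ over $\Sigma_I$, put $\mathcal H(w)=\{\hull{w[n]}\mid n\in\N\}$.

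\begin{lem}\label{lem:code}
For every $\delta>0$, there is a $\delta$-slow code $h_\delta$ such that:
\begin{enumerate}[(1)]
\item $h_\delta(0)=o$, every $\xi_k$ occurs infinitely often, and the letters of $h_\delta$ form a $\delta/2$-dense subset of $\bigcup_tH_t$;
\item $d_H(\mathcal H(h_\delta),\tp(\id))\le\delta$;
\item $\sigma(h_\delta\cdot a,h_\delta\cdot b)\le\rho(a,b)+2\delta$ for all tuples $a,b$ with the same index set.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta=\delta/2$. For $\ell_\infty$, let $F_0=\{0\}$. For $\Ur$, let $F_0$ be a finite list of constants decreasing from $1$ to $1/2$ by steps of at most $\eta$. For $j\ge1$, let $F_j$ be a finite $\eta$-dense subset of $H_{j\eta}$ containing all $\xi_k$ with $k+1\le j\eta$. Let $h=h_\delta$ list $F_0,F_1,\ldots$ in this order. Then (1) holds, and $h$ is $\delta$-slow because $H_{(j+1)\eta}\subseteq(F_j)_\delta$.

Let $n_0$ be the last position of the list $F_0$. For each $n\ge n_0$ there is $j$ with $F_j\subseteq h[n]\subseteq H_{(j+1)\eta}$, and every $j$ arises in this way. Any two sets lying between $F_j$ and $H_{(j+1)\eta}$ are within $\delta$ of each other. This applies to $h[n]$, to $\hull{h[n]}$, and to $H_t$ for $j\eta\le t\le(j+1)\eta$. For $n<n_0$, we have $\hull{h[n]}=H_0$, and $(h\cdot a)[n]$ does not depend on $a$. Now (2) is clear. So is (3), as $\{(h\cdot a)[n]\mid n\ge n_0\}$ is within $\delta$ of $\tp(a)$ for every $a$.
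\end{proof}

Say that a tuple $a$ \textit{$\delta$-follows} a word $w$ over $\Sigma_I$ if there are integers $t_0<t_1<\cdots$ such that $d_H(H_{t_n}(a),\hull{w[n]})\le\delta$ for all $n$.

\begin{lem}\label{lem:follow}
Suppose that $w(0)=o$, that $d_H(\hull{w[n]},\hull{w[n+1]})\le\delta$ for all $n$, and that $a$ $\delta$-follows $w$. Then $d_H(\tp(a),\mathcal H(w))\le2\delta$. In particular, if $V\in\Emb(X)$ $\delta$-follows $h_\delta$, then $\rho(V,\id)\le3\delta$.
\end{lem}

\begin{proof}
For $t\le t_0$, the set $H_t(a)$ lies between $\hull{w[0]}$ and $H_{t_0}(a)$. For $t_n\le t\le t_{n+1}$, we have $\hull{w[n]}\subseteq(H_t(a))_\delta$ and $H_t(a)\subseteq(\hull{w[n+1]})_\delta\subseteq(\hull{w[n]})_{2\delta}$. The last assertion follows from Lemmas \ref{lem:hull}(3) and \ref{lem:code}.
\end{proof}

By \eqref{eq:Lip}, to prove Theorem \ref{thm:pers} it is enough to find, for small $\delta$, an embedding $V$ such that $V$ and $U\circ V$ both $\delta$-follow $h_\delta$. This is done in Sections \ref{sec:linf} and \ref{sec:Ur}, using only the results above. We assume Theorem \ref{thm:pers} for the rest of this section.

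\smallskip

Let $W=\{h\cdot a\mid h\text{ a code},\ a\in D\}$. We have $W\circ\CS\subseteq W$, since $(h\cdot a)\circ p=(h\circ p)\cdot a$. For $w\in W$, let $\Phi(w)$ be the tuple $i\mapsto\Phi((w(n)(i))_n)$, so that $\Phi(h\cdot a)=U_h\circ a\in D$. Given a map $f$ on $D$, put $\tilde f(w)=f(\Phi(w))$. A modulus of $f$ is also a modulus of $\tilde f$. The map $p\mapsto\Phi(w\circ p)$ is continuous for the product topology, so Proposition \ref{prop:words} applies to $\tilde f$ whenever $f$ is a colouring.

\begin{lem}\label{lem:crit}
Let $f$ be a map on $D$ with modulus $\omega$, and let $E\subseteq D$. Suppose that for every $\eta>0$ there are $\delta\in(0,\eta]$ and $p\in\CS$ such that, for each $a\in[E]_\delta$, the oscillation of $\tilde f$ on $(h_\delta\cdot a)\circ\CS\circ p$ is at most $\eta$. Then $f$ satisfies the conclusion of Definition \ref{def:Ramsey} for every $\eps>0$.
\end{lem}

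\begin{proof}
Fix $\eta,\delta,p$ as above and let $U=U_{h_\delta\circ p}$. For $a,b\in[E]_\delta$, Lemmas \ref{lem:round}(2) and \ref{lem:code}(3) give elements of $(h_\delta\cdot a)\circ\CS\circ p$ and $(h_\delta\cdot b)\circ\CS\circ p$ at distance at most $\rho(a,b)+4\delta$. As $f(U\circ a)=\tilde f((h_\delta\cdot a)\circ p)$, we obtain
$$d(f(U\circ a),f(U\circ b))\le\omega(\rho(a,b)+4\delta)+2\eta.$$
By Theorem \ref{thm:pers}, there is $V$ such that $\rho(U\circ a,a)\le\delta/2$ for all $a\in V\circ D$. Hence all $a',b'\in(U\circ V\circ D)\cap[E]_{\delta/2}$ satisfy $d(f(a'),f(b'))\le\omega(\rho(a',b')+5\delta)+2\eta$. Since $\rho\le2$ and $\omega$ is continuous, this gives \eqref{eq:canon} when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $f$ be a colouring and $\delta>0$. Take a finite $\delta$-dense subset $E_0$ of $(E,\rho)$, and let $F=\{h_\delta\cdot b\mid b\in E_0\}$. By Lemma \ref{lem:code}(3), for each $a\in[E]_\delta$ there is $w\in F$ with $\sigma(h_\delta\cdot a,w)\le4\delta$, and then
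\begin{equation}\label{eq:orbit}
(h_\delta\cdot a)\circ\CS\subseteq B_{5\delta}(w).
\end{equation}
Proposition \ref{prop:words} gives $p$ such that $\tilde f$ has oscillation at most $5\delta+2\omega(20\delta)$ on each $B_{5\delta}(w)\circ p$. This bound tends to $0$ with $\delta$, so Lemma \ref{lem:crit} applies.
\end{proof}

Our negative results rest on the following lemma. It is a metric form of the classical colouring of finite sets $s\subseteq\N$ according to whether $\min s<|s|$.

\begin{lem}\label{lem:neg}
Let $r>0$, let $a_0,a_1,\ldots\in D$ be at mutual $\rho$-distances at least $2r$, and let $\psi_j\colon D\to[0,1]$, $j\in\N$, be $1$-Lipschitz colourings. Suppose that for all $U\in\Emb(X)$ and $\eta>0$, there are $j\in\N$ and $b,b'\in U\circ D$ with
$$a_j\in[E]_\eta,\quad\rho(b,a_j)\le\eta,\quad\rho(b',a_j)\le\eta,\quad\psi_j(b)\ge r-\eta,\quad\psi_j(b')\le\eta.$$
Then $E$ is not Ramsey.
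\end{lem}

\begin{proof}
For $g,g'\in\bigcup_tH_t$, the map $a\mapsto d_\infty(g\circ a,g'\circ a_j)$ is lower semicontinuous for the product topology. Using rational times and countable dense subsets of the sets $H_t$, we obtain $\rho(\cdot,a_j)$ from such maps by countable suprema and infima. So $\rho(\cdot,a_j)$ is Borel, and
$$f(a)=\sup_j\,\min\big(\psi_j(a),\max(0,r-\rho(a,a_j))\big)$$
is a $1$-Lipschitz colouring. Given $U$ and $\delta$, take $\eta<\min(r/8,\delta/2)$ and $j,b,b'$ as in the statement. Only the $j$-th term of the supremum can be nonzero at $b$ or $b'$. Hence $f(b)-f(b')\ge r-2\eta>\rho(b,b')+r/2$, although $b,b'\in[E]_\delta$.
\end{proof}

We end this section by deducing Corollary \ref{cor:emb} from Theorems \ref{thm:pers} and \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:emb}]
(1) Apply Theorem \ref{thm:main}(1) to $D=\Emb(X)$, $E=\{\id\}$ and $\eps/2$, obtaining $\delta_0$ and $U_0$. Choose $0<\delta\le\delta_0/2$ with $\omega(4\delta)\le\eps/2$. Theorem \ref{thm:pers} gives $U\in U_0\circ\Emb(X)$ with $\rho(U,\id)\le\delta$. If $\rho(V,\id)\le\delta$, then $\rho(U\circ V,\id)\le2\delta$ by \eqref{eq:Lip}, so \eqref{eq:canon} gives the result.

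(2) If $A$ is finite-dimensional, respectively totally bounded, then all the sets $H_t(a)$ lie in one compact set: the dual unit ball, respectively the set of $1$-Lipschitz maps $A\to[0,1]$. So $(D,\rho)$ is totally bounded.

For the converse, let $a,b\in D$, $g=\xi_0\circ a$ and $g'=\xi_0\circ b$. We have $\hull g\in\tp(a)$, and every element of $\tp(b)$ is comparable with $\hull{g'}$. Thus
$$\rho(a,b)\ge\min\big(d(g,\hull{g'}),d(g',\hull g)\big).$$
If $A\subseteq\ell_\infty$ is infinite-dimensional, Riesz's lemma gives $g_j\in S_{A^*}$ with $d(g_j,\K g_k)\ge1/2$ for $k<j$, whence $d(g_j,\hull{g_k})\ge1/3$ for all $j\ne k$. The embeddings $a_j(x)=(g_j(x),x(0),x(1),\ldots)$ are at mutual $\rho$-distances at least $1/3$ and satisfy $\|a_j\|_1=1$. So $(\star)$ fails.

If $A\subseteq\Ur$ is not totally bounded, choose $x_j\in A$ at mutual distances at least some $r\in(0,1/2]$, and embeddings $a_j$ with $a_j(x_j)=y_0$. For $j\ne k$, every element of $\hull{d(\cdot,x_k)}$ is at least $r$ at $x_j$, where $d(\cdot,x_j)$ vanishes. So $\rho(a_j,a_k)\ge r$, and $(D,\rho)$ is not totally bounded.
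\end{proof}

\bigskip

\section{The Banach space $\ell_\infty$}\label{sec:linf}

In this section $X=\ell_\infty$, and we prove Theorems \ref{thm:pers}, \ref{thm:main}(3) and \ref{thm:Baire}. Let $e_k$ be the $k$-th unit vector, and let $\ell_\infty(J)$ be the space of vectors supported in $J\subseteq\N$. We use a standard observation. If $\varphi$ is a functional of norm at most $1$ and the sets $J_n$ are pairwise disjoint, then the norms of $\varphi$ on the spaces $\ell_\infty(J_n)$ have sum at most $1$. Consequently, given finitely many such functionals, $\delta>0$ and an infinite set $J$, there is an infinite $J'\subseteq J$ such that they all have norm at most $\delta$ on $\ell_\infty(J')$.

\begin{proof}[Proof of Theorem \ref{thm:pers} for $\ell_\infty$]
Let $0<\delta<1/2$, $h=h_\delta$ and $\varphi_l=\xi_l\circ U$. For each $k$, choose $l(k)$ with $|\varphi_{l(k)}(e_k)|>1-\delta/2$. Then $\varphi_{l(k)}$ has norm less than $\delta/2$ on $\ell_\infty(\N\setminus\{k\})$, so it is within $\delta$ of a unimodular multiple of $\xi_k$.

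Let $J_0=\N$. Given $J_n$, let $k_n=\min J_n$, and choose an infinite $J_{n+1}\subseteq J_n\setminus\{k_n\}$ such that all $\varphi_l$ with $l\le l(k_n)$ have norm at most $\delta$ on $\ell_\infty(J_{n+1})$. This forces $l(k_{n+1})>l(k_n)$. Let $V(x)$ be the vector with entry $h(n)(x)$ at $k_n$ for each $n$, and $0$ elsewhere. Then $V\in\Emb(\ell_\infty)$ and $H_{k_n+1}(V)=\hull{h[n]}$, so $V$ $\delta$-follows $h$.

For $l\le l(k_n)$, the functional $\varphi_l\circ V$ is within $\delta$ of $\sum_{j\le n}\varphi_l(e_{k_j})h(j)\in\hull{h[n]}$. Conversely, for $j\le n$, the functional $h(j)$ is within $\delta$ of a unimodular multiple of $\varphi_{l(k_j)}\circ V$. So $d_H(H_{l(k_n)+1}(U\circ V),\hull{h[n]})\le\delta$, and $U\circ V$ also $\delta$-follows $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Assume $(\star)$, and let $f$ be a colouring with modulus $\omega$. We verify the hypothesis of Lemma \ref{lem:crit} by a diagonal argument. Let $0<\gamma<1$, let $\delta\le\gamma$ be given by $(\star)$, and let $h=h_\delta$. For $a\in[E]_\delta$, let $n(a)\ge1$ be the least $n$ such that $h(n)\circ a$ has norm at least $\gamma$. If $t$ is an integer with $h(n)\in H_t$, then $n(a)=n$ implies $\|a\|_t\ge\gamma$. So by $(\star)$ and Lemma \ref{lem:code}(3), there are finite sets $F_n\subseteq W$ such that each $a\in[E]_\delta$ satisfies $\sigma(h\cdot a,w_a)\le3\gamma$ for some $w_a\in F_{n(a)}$.

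Define $\tau\in\CS$ by $\tau(k)=\max(k-1,0)$. By Proposition \ref{prop:words}, choose $p_1,p_2,\ldots\in\CS$ with $p_{n+1}\in\CS\circ\tau\circ p_n$, such that $\tilde f$ has oscillation at most $5\gamma+2\omega(20\gamma)$ on $B_{5\gamma}(w)\circ p_n$ for each $w\in F_n$. Let $Q_n=p_n^{-1}(\{1\})$. For $l>n$, the map $p_l$ vanishes wherever $p_n\le1$. Hence the sets $Q_n$ are pairwise disjoint and $0<\min Q_1<\min Q_2<\cdots$. Let $p\in\CS$ be equal to $n$ on $Q_n$ for each $n\ge1$, and to $0$ elsewhere. Each $Q_l$ with $l\ge n$ is a union of fibres of $p_n$, so $\tau^{n-1}\circ p\in\CS\circ p_n$.

Let $a\in[E]_\delta$, $n=n(a)$ and $v\in(h\cdot a)\circ\CS$. The letters $v(0),\ldots,v(n-1)$ have norm less than $\gamma$. Let $v'=(0,v(n),v(n+1),\ldots)$. This word is in $W$, because every $\xi_k$ occurs infinitely often in $h$. We have $d_\infty(v,v'\circ\tau^{n-1})\le\gamma$, so $v'$ is $3\gamma$-slow and $\sigma(v',w_a)\le4\gamma$. Thus $v\circ p$ is within $\gamma$ of
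$$v'\circ\tau^{n-1}\circ p\in B_{5\gamma}(w_a)\circ p_n.$$
The oscillation of $\tilde f$ on $(h\cdot a)\circ\CS\circ p$ is therefore at most $5\gamma+2\omega(20\gamma)+2\omega(\gamma)$. This tends to $0$ with $\gamma$, so $E$ is Ramsey.

\smallskip

Now suppose that $(\star)$ fails for some $\gamma$. For every $k\ge1$, there are $n_k\in\N$ and an infinite set $A_k\subseteq[E]_{1/k}$ whose elements satisfy $\|a\|_{n_k}\ge\gamma$ and are at mutual $\rho$-distances greater than $\gamma$. A tuple is within $\gamma/2$ of at most one element of $A_k$. So we can choose recursively $a_0,a_1,\ldots$ at mutual $\rho$-distances at least $\gamma/2$, with infinitely many terms in each $A_k$. We apply Lemma \ref{lem:neg} with $r=\gamma/4$ and $\psi_j(a)=\|a\|_j$.

Given $U$ and $\eta$, fix $k\ge1/\eta$. By Theorem \ref{thm:pers}, there is $V$ with $\rho(U\circ V,\id)<\eta$, and hence $t$ with $d_H(H_t(U\circ V),H_{n_k})<\eta$. Take $j\ge t$ with $a_j\in A_k$, and let $b=U\circ V\circ a_j$. Then $\rho(b,a_j)\le\eta$ and $\|b\|_j\ge\gamma-\eta$. Next, choose an infinite $J$ such that the functionals $\xi_l\circ U$, $l<j$, have norm at most $\eta$ on $\ell_\infty(J)$, and choose $T\in\Emb(\ell_\infty)$ with range $\ell_\infty(J)$. Theorem \ref{thm:pers} gives $b'\in U\circ T\circ D$ with $\rho(b',a_j)\le\eta$, and we have $\|b'\|_j\le\eta$. So $E$ is not Ramsey.
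\end{proof}

Condition $(\star)$ is strictly weaker than total boundedness. To see this, let $D=\Emb(\ell_\infty)$ and $E=\{T_k\mid k\ge1\}$, where $T_k(x)$ is the concatenation of the blocks $\frac jk(x(0),\ldots,x(k-1))$ for $j=1,\ldots,k$, followed by $x$. An element of $\tp(T_k)$ of radius $s\ge1/k$ contains $(s-1/k)H_k$. Suppose that $\rho(a,T_k)<\gamma/4$, $\|a\|_n\ge\gamma$ and $k>n$. All elements of $H_n(a)$ vanish at some common unit vector of $\ell_\infty(k)$, so $3\gamma/4-1/k\le\gamma/4$, that is, $k\le2/\gamma$. This gives $(\star)$ with $\delta=\gamma/5$. Taking $\gamma=1$, it also shows that each $T_l$ is at distance less than $1/4$ from only finitely many $T_k$, so $E$ is not totally bounded.

\smallskip

We turn to Baire measurable maps. The words with letters in a given finite set form a meagre set, so we perturb them generically before applying Theorem \ref{thm:PV}.

\begin{proof}[Proof of Theorem \ref{thm:Baire}]
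Let $B$ be the unit ball of $A^*$, and identify linear contractions $A\to\ell_\infty$ with words over $B$. Then $W\subseteq D\subseteq B^\N$ and $\tilde f$ is the restriction of $f$. The set $D$ is comeagre in $B^\N$, since it contains all words with dense range.

Fix $\delta>0$. As $(D,\rho)$ is totally bounded, there is a finite set $F$ of words of the form $h_\delta\cdot b$, $b\in D$, such that each $a\in D$ satisfies \eqref{eq:orbit} for some $w\in F$. By the Hahn--Banach theorem, $\bigcup_tH_t(b)$ is dense in $B$ for $b\in D$. Let $O_{w,j}$ be the open ball of $B$ with centre $w(j)$ and radius $\delta$. By Lemma \ref{lem:code}(1) and compactness, there is $k$ such that $B=\bigcup_{j<k}O_{w,j}$ for every $w\in F$. Partition the target of $f$ into finitely many Borel sets of diameter at most $\delta$, and let $D_0,\ldots,D_l$ be their preimages under $f$.

Fix $w\in F$, and consider the map
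$$\pi\colon\Big(\prod_{j<k}O_{w,j}\Big)^\N\times k^\N\to B^\N,\qquad\pi(z,s)(n)=z(n)(s(n)).$$
It is a product of continuous open surjections, so it is continuous and open. Hence taking preimages under $\pi$ preserves meagreness and the property of Baire. By the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Kechris}, there is $z$ such that the sets $\{s\in k^\N\mid\pi(z,s)\in D_i\}$ have the property of Baire and have comeagre union. Put $c_w(s)=i$ on the $i$-th of these sets. On the meagre remainder, let $c_w(s)$ be the least $i$ with $w\circ s\in(D_i)_\delta$, or $0$ if there is none. Then $c_w$ is Baire measurable. Since $d_\infty(\pi(z,s),w\circ s)\le\delta$, we have
\begin{equation}\label{eq:Baire}
w\circ s\in(D)_\delta\ \Longrightarrow\ w\circ s\in(D_{c_w(s)})_\delta.
\end{equation}

By Theorem \ref{thm:PV}, there is $p\in\CS$ such that each $c_w$, $w\in F$, takes a constant value $i_w$ on $\CS_k\circ p$. Choose $s_w\in\CS_k$, equal to the identity on $k$, with $d_\infty(w,w\circ s_w)\le\delta$. For $r\in\CS$, the word $w\circ r\circ p\in D$ is within $\delta$ of $w\circ s_w\circ r\circ p$, so it lies in $(D_{i_w})_{2\delta}$ by \eqref{eq:Baire}. Lemma \ref{lem:round}(1) now gives $q\in\CS$ with $B_{5\delta}(w)\circ q\circ p\subseteq(D_{i_w})_{22\delta}$ for all $w\in F$. So for every $a\in D$, the oscillation of $f$ on $(h_\delta\cdot a)\circ\CS\circ q\circ p$ is at most $\delta+2\omega(22\delta)$. We conclude by Lemma \ref{lem:crit} with $E=D$. The last assertion is the case $A=\K$, in which $\rho$ vanishes.
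\end{proof}

\bigskip

\section{The Urysohn sphere}\label{sec:Ur}

In this section $X=\Ur$, and we prove Theorems \ref{thm:pers}, \ref{thm:main}(2) and \ref{thm:BRD}. The difficulty in Theorem \ref{thm:pers} is that the type of a tuple in a copy of $\Ur$ depends on its distances to points outside this copy. We control these distances by a relative form of oscillation stability. For a finite nonempty $Y\subseteq\Ur$, write $m_Y$ and $M_Y$ for $m_F$ and $M_F$, where $F=\{d(\cdot,z)\mid z\in Y\}$.

\begin{lem}\label{lem:rel}
Let $Y\subseteq\Ur$ be finite and nonempty, let $\varphi$ be a $1$-Lipschitz map from $\Ur$ to a compact metric space $K$, and let $\eps>0$. There is an isometric copy $\Ur'$ of $\Ur$ with $Y\subseteq\Ur'\subseteq\Ur$ such that $d(\varphi(x),\varphi(x'))\le m_Y(x,x')+\eps$ for all $x,x'\in\Ur'$.
\end{lem}

\begin{proof}
Write $Y=\{z_0,\ldots,z_{l-1}\}$ and $u_x=(d(x,z_j))_{j<l}$. For every code $h$, the map $x\mapsto\Phi(u_x{}^\frown(h\cdot x))$ is given by a code, so it is an isometric embedding. By Lemma \ref{lem:Phi}(2), its restriction to $Y$ does not depend on $h$. After composing $\Phi$ with an onto isometry of $\Ur$, we may assume that all these embeddings fix $Y$ pointwise.

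Let $L$ be the compact space of $1$-Lipschitz maps $([0,1]^l,d_\infty)\to K$. Define $f\colon\mathcal U\to L$ by $f(v)(u)=\varphi(\Phi(u^\frown v))$. This map is $1$-Lipschitz. It is continuous for the product topology, since pointwise and uniform convergence agree on $L$. Let $\delta=\eps/27$. As $\rho$ vanishes on single points, all the words $h_\delta\cdot x$, $x\in\Ur$, lie in $B_{3\delta}(h_\delta\cdot z_0)$. Proposition \ref{prop:words}, applied to the set of words $\mathcal U$, gives $p$ such that $f$ has oscillation at most $27\delta$ on $\{(h_\delta\circ p)\cdot x\mid x\in\Ur\}$. Put $T(x)=\Phi(u_x{}^\frown((h_\delta\circ p)\cdot x))$. Then
$$d(\varphi(T(x)),\varphi(T(x')))\le d_\infty(u_x,u_{x'})+\eps=m_Y(T(x),T(x'))+\eps,$$
so we can take $\Ur'=T(\Ur)$.
\end{proof}

Theorem \ref{thm:pers} for $\Ur$ follows from the next proposition, applied to $I=\Ur$ and $w=h_\delta$.

\begin{prop}\label{prop:real}
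Let $d\le1$ be a pseudometric on $I$. Let $w$ be a word whose letters are Kat\v{e}tov for $d$, with $\inf_nw(n)(i)=0$ for all $i\in I$. Let $U\in\Emb(\Ur)$ and $\delta>0$. Then there is a distance-preserving tuple $a\colon I\to\Ur$ such that $a$ and $U\circ a$ both $\delta$-follow $w$.
\end{prop}

\begin{proof}
We build copies $\Ur=\Ur_{-1}\supseteq\Ur_0\supseteq\cdots$ of $\Ur$, integers $0=t_{-1}<t_0<\cdots$, and points $z_n$ such that $Y_n=\{z_0,\ldots,z_n\}\subseteq\Ur_n$. At step $n$, choose $z_n\in\Ur_{n-1}$ with $d(z_n,z_j)=d_\infty(w(n),w(j))$ for all $j<n$. Choose $t_n>t_{n-1}$ so that every point of $Y_n\cup U(Y_n)$ is within $\delta$ of some $y_k$ with $k<t_n$. Let $\Ur_n$ be given by Lemma \ref{lem:rel}, applied in $\Ur_{n-1}$ to $Y_n$, to $\delta$, and to the map $x\mapsto(\xi_k(x),\xi_k(U(x)))_{k<t_n}$ with values in $([0,1]^{2t_n},d_\infty)$.

Fix $n$, write $Y=Y_n$, and let $G$ be either $\{\xi_k\mid k<t_n\}$ or $\{\xi_k\circ U\mid k<t_n\}$. We claim that
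\begin{equation}\label{eq:close}
|m_G-m_Y|\le2\delta\quad\text{and}\quad|M_G-M_Y|\le2\delta\quad\text{on }\Ur_n\times\Ur_n.
\end{equation}
The choice of $t_n$ gives $m_Y\le m_G+2\delta$ and $M_G\le M_Y+2\delta$. The choice of $\Ur_n$ gives $m_G\le m_Y+\delta$. For the remaining inequality, let $x,x'\in\Ur_n$. The map $M_Y(\cdot,x')$ is Kat\v{e}tov and agrees with $d(\cdot,x')$ on $Y$, by \eqref{eq:ext}. So there is $x''\in\Ur_n$ with $m_Y(x',x'')=0$ and $d(x,x'')=M_Y(x,x')$. As $G$ consists of Kat\v{e}tov maps,
$$M_Y(x,x')=d(x,x'')\le M_G(x,x'')\le M_G(x,x')+m_G(x',x'')\le M_G(x,x')+\delta.$$
This proves \eqref{eq:close}.

Every Kat\v{e}tov map $g$ on $I$ satisfies $d_\infty(g,d(\cdot,i))=g(i)$. So each $d(\cdot,i)$ is in the closure of the range of $w$. The isometry $w(n)\mapsto z_n$ extends to this closure; let $a(i)$ be the image of $d(\cdot,i)$. Then $a$ preserves distances and $d(a(i),z_n)=w(n)(i)$. Moreover, $a$ takes values in every $\Ur_n$, since $\Ur_n$ is closed and contains all the points $z_j$. By \eqref{eq:close} and Lemma \ref{lem:hull}(4), both $H_{t_n}(a)$ and $H_{t_n}(U\circ a)$ are within $\delta$ of $\hull{w[n]}$.
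\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
One implication is Theorem \ref{thm:main}(1). Suppose that $E$ is not totally bounded. Choose $r\in(0,1/2]$ and $a_0,a_1,\ldots\in E$ at mutual $\rho$-distances at least $2r$. Fix $i\in I$ and let $\psi_j(a)=1-d(a(i),y_j)$. Given $U$ and $\eta$, pick $x\in\Ur$ and $j$ with $d(U(x),y_j)\le\eta$.

Let $c\in\{1/2,1\}$. Adding to $\Ur$ a point at distance $c$ from all others gives a metric space. So, by universality and homogeneity, some $T_c\in\Emb(\Ur)$ has all its values at distance $c$ from $x$. Theorem \ref{thm:pers} gives $b_c\in U\circ T_c\circ D$ with $\rho(b_c,a_j)\le\eta$. We have $\psi_j(b_{1/2})\ge1/2-\eta$ and $\psi_j(b_1)\le\eta$, so Lemma \ref{lem:neg} applies.
\end{proof}

It remains to prove Theorem \ref{thm:BRD}. From now on $I=k$.

\begin{lem}\label{lem:Pk}
The elements of $P_k$ are exactly the pairs $(m_F,M_F)$, where $F$ is a finite nonempty set of maps that are Kat\v{e}tov for a common pseudometric $d\le1$ on $k$.
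\end{lem}

\begin{proof}
Let $(m,M)=(m_F,M_F)$ be such a pair. The first line of inequalities defining $P_k$ is clear. The inequality $M(i,i)+M(j,j)\le2M(i,j)$ holds because $M(i,j)$ is either $1$ or $g(i)+g(j)$ for some $g\in F$. For the last one, up to exchanging $i$ and $j$, we have $m(i,j)=g(i)-g(j)\le1-M(j,j)/2$ for some $g\in F$.

Conversely, let $(m,M)\in P_k$. Take $i,j<k$, possibly equal, with $M(i,i)\ge M(j,j)$. Let $u=\frac12\max(M(i,j),M(i,i))$, and consider the two maps on $\{i,j\}$ given by
$$(g(i),g(j))=(1,1-m(i,j)),\qquad(g'(i),g'(j))=(u,M(i,j)-u).$$
Both satisfy on $\{i,j\}$ the inequalities defining $H(m,M)$. For $g$, this follows from $2m(i,j)+M(j,j)\le2$. For $g'$, it is clear if $M(i,j)\ge M(i,i)$. Otherwise, we have $2g'(j)=2M(i,j)-M(i,i)\ge M(j,j)$ and $0\le g'(i)-g'(j)=M(i,i)-M(i,j)\le m(i,j)$. By \eqref{eq:ext}, both maps extend to elements of $H(m,M)$. Let $F$ be the set of these extensions, as $i$ and $j$ vary. Then $(m_F,M_F)=(m,M)$, and the elements of $F$ are Kat\v{e}tov for $m$.
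\end{proof}

By Lemmas \ref{lem:hull}(4) and \ref{lem:Pk}, we can identify $(m,M)\in P_k$ with $H(m,M)$. The metric then becomes $d_H$, and the order becomes inclusion.

\begin{proof}[Proof of Theorem \ref{thm:BRD}]
The space $P_k$ is compact and its order is closed. Its least element is $(0,1)$. Its maximal elements are the pairs $(d,d)$, where $d\le1$ is a pseudometric, because $(m,M)\preceq(m,m)$. The order is dense: if $\hull F\subsetneq\hull G$ and $g\in\hull G\setminus\hull F$, then $s\mapsto\hull{F\cup\{s*g\}}$ is a nonconstant continuous path lying between these two hulls.

A maximal chain is therefore compact and densely ordered, hence connected, and it contains $(0,1)$ and some $(d,d)$. Conversely, a connected chain $C$ containing $(0,1)$ and some $(d,d)$ is maximal. Indeed, if $H$ is comparable with all elements of $C$, then those below $H$ and those above $H$ form two nonempty closed subsets covering $C$; they must meet, so $H\in C$. These conditions on compact sets are preserved under Hausdorff limits, so $\mathcal C_k$ is compact.

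For $a\in\Ur^k$, the density of $(y_n)$ shows that $H_t(a)$ tends to $(d_a,d_a)$ as $t\to\infty$, where $d_a(i,j)=d(a(i),a(j))$. Thus $\chi(a)\in\mathcal C_k$. Moreover, $d_H(\chi(a),\chi(b))=\rho(a,b)\le d_\infty(a,b)$.

\smallskip

We prove (1). Let $C\in\mathcal C_k$ have greatest element $(d,d)$, and let $\delta>0$. Since $C$ is a compact connected chain, it contains elements $\hull{F_0}\subseteq\cdots\subseteq\hull{F_l}$ at consecutive distances at most $\delta$, where the sets $F_j$ are finite, $F_0=\{o\}$ and $F_l=\{d(\cdot,i)\mid i<k\}$. Let $w$ list $F_0,\ldots,F_l$ and then repeat $o$ forever. Both $C$ and $\mathcal H(w)$ contain all the $\hull{F_j}$, and each of their elements lies between two consecutive ones. So $d_H(C,\mathcal H(w))\le\delta$. Proposition \ref{prop:real} and Lemma \ref{lem:follow} now give $a\in\Ur^k$ with $d_H(\chi(T\circ a),C)\le3\delta$.

\smallskip

We prove (2). Let $\eta>0$. Apply Theorem \ref{thm:main}(1) to $E=D=\Ur^k$, to the colouring $a\mapsto f(T\circ a)$ and to $\eta$, obtaining $U_0$. By Theorem \ref{thm:pers}, choose $V_1$ such that $U_0\circ V_1$ is within $\eta$ of $\id$ for $\rho$. Then choose $V_2$ such that both $V_2$ and $T\circ U_0\circ V_1\circ V_2$ are within $\eta$ of $\id$. Let $U_\eta=U_0\circ V_1\circ V_2$. By \eqref{eq:Lip}, $\rho(T\circ a,a)\le3\eta$ for all $a\in U_\eta\circ\Ur^k$. Hence
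$$d(f(a),f(b))\le d_H(\chi(a),\chi(b))+7\eta\qquad\text{for all }a,b\in T\circ U_\eta\circ\Ur^k.$$
Let $R_\eta$ be the closure of $\{(\chi(a),f(a))\mid a\in T\circ U_\eta\circ\Ur^k\}$ in $\mathcal C_k\times K$, with the maximum metric. By (1), it projects onto $\mathcal C_k$. Along some sequence of values of $\eta$ tending to $0$, the sets $R_\eta$ converge for $d_H$ to a compact set $R$. Then $R$ projects onto $\mathcal C_k$, and the last inequality shows that it is the graph of a $1$-Lipschitz map $g\colon\mathcal C_k\to K$. Any $U=U_\eta$ with $d_H(R_\eta,R)\le\eps/2$ is as required.
\end{proof}

\bigskip

\end{document}
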